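\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\bW}{\mathbf W}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\rhp}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

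\title[The nonlocal quantum drift-diffusion model]{Global weak solutions to the nonlocal quantum drift-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global weak solutions are constructed for the quantum drift-diffusion model of Degond, M\'ehats, and Ringhofer, in which the density is the diagonal of the heat kernel of a Schr\"odinger operator with unknown potential. The initial data are arbitrary densities with finite entropy on the torus and may contain vacuum. The dimension is arbitrary for neutral particles, and at most three for species coupled by the Poisson equation. The solutions converge to those of the classical drift-diffusion system as the Planck constant vanishes and, in dimension at most three, they relax exponentially fast to equilibrium. The proof combines a minimizing scheme in a product of Wasserstein spaces with a new $H^2$-estimate for quantum Gibbs states.
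\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:1}

The quantum drift-diffusion model describes charge transport in semiconductor devices which are small enough for quantum effects to matter, in a regime dominated by collisions. It was derived by Degond, M\'ehats, and Ringhofer \cite{DMR05} as the diffusive limit of a collisional quantum Liouville equation, by means of the entropy principle of \cite{DR03}. For $N\ge1$ species, such as electrons and holes, on the torus $\T:=\R^d/\Z^d$, it reads
\begin{subequations}\label{P}
\begin{equation}\label{Pa}
\left\{
\begin{aligned}
&\p_t n_i+\mu_i\dv\big[n_i\nabla(A_i-V_i-q_i\Phi)\big]=0,\\
&n_i(t,x)=\exp\big(\e_i\Delta-A_i(t)\big)(x,x),\\
&-\Delta\Phi=\sum_{j=1}^NM_jq_j(n_j-1),\qquad \int\Phi\,dx=0,
\end{aligned}\right.
\qquad (t,x)\in(0,\infty)\times\T,
\end{equation}
for $1\le i\le N$, with initial conditions
\begin{equation}\label{Pb}
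n_i(0)=n_i^0 .
\end{equation}
\end{subequations}
Here $n_i$ is the density of the $i$th species divided by its total mass $M_i$, $\mu_i$ and $q_i$ are its mobility and charge, and $\e_i$ is the square of its scaled Planck constant. The external potential $V_i$ includes the field of a doping profile, and $\Phi=\Phi[n]$ is the self-consistent potential. The quantum chemical potential $A_i$ is defined implicitly by the second equation, whose right-hand side is the diagonal of the integral kernel of the operator $\exp(\e_i\Delta-A_i(t))$. We assume that
\begin{equation}\label{hyp}
\e_i,\mu_i,M_i>0,\quad q_i\in\R,\quad V_i\in W^1_\infty(\T),\quad\text{and}\quad d\le3\ \text{ unless }\ q_1=\dots=q_N=0 .
\end{equation}

As $\e_i\to0$, the density formally becomes proportional to $e^{-A_i}$ and the classical drift-diffusion system is recovered. Keeping one or two more terms of the expansion in $\e_i$ gives local equations of order four and six, for which weak solutions are available \cite{BJM13,GST09,JM08,MMS09,MR21}. Much less is known about \eqref{P} itself: the map $n_i\mapsto A_i$ is nonlinear, nonlocal, and singular at vacuum, and no maximum principle keeps the density positive. A time-discrete version was solved in \cite{GM05}, and the stationary problem behind the closure relation is studied in \cite{DP22,MP10,MP11}. The first existence result is due to Pinaud \cite{Pi19}. It concerns one species in a one-dimensional periodic setting and initial data close to equilibrium, for which it also gives exponential decay. Still in one dimension, Matthes and Rott \cite{MRxx} obtain solutions for larger data as limits of a spatial discretization, on time intervals on which the density stays positive. To our knowledge, global existence for large data has remained open even for $d=1$, and there is no existence result for $d\ge2$. This is the problem that we settle here.

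Two functionals are attached to \eqref{P}. Let $\cP$ be the set of probability densities on $\T$, and let $\cQ$ be the set of nonnegative operators $\vr$ on $L_2(\T;\mathbb C)$ with $\Tr\vr=1$ and finite kinetic energy $K(\vr):=\Tr(-\Delta\vr)$. If $\vr=\Theta\Theta^*$ for an operator with kernel $\Theta(x,y)$, then the density and the kinetic energy of $\vr$ are
\begin{equation}\label{kernel}
n_\vr(x)=\int|\Theta(x,y)|^2\,dy,\qquad K(\vr)=\|\nabla_x\Theta\|_2^2 .
\end{equation}
For $\e>0$, $\vr\in\cQ$, and $h\in\cP$ we set
\[
\cF_\e(\vr):=\e K(\vr)+\Tr(\vr\ln\vr),\qquad F_\e(h):=\inf\{\cF_\e(\vr):\ \vr\in\cQ,\ n_\vr=h\}.
\]
The infimum is finite exactly when $\sqrt h\in H^1(\T)$. It is then attained at a unique operator $\vr_\e[h]$, the quantum Maxwellian of $h$, see Lemma~\ref{L:A1}. The free energy and the entropy of $n\in\cP^N$ are
\begin{align*}
\E(n)&:=\sum_iM_i\Big(F_{\e_i}(n_i)+\int V_in_i\,dx\Big)+\frac12\|\nabla\Phi[n]\|_2^2,\\
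\cH(n)&:=\sum_i\frac{M_i}{\mu_i}H(n_i),\qquad\text{where}\qquad H(h):=\int h\ln h\,dx\ge0 .
\end{align*}
With $B_i:=A_i-V_i-q_i\Phi$, smooth solutions satisfy $d\E/dt=-\cD$ and $d\cH/dt=-\cI$, where
\begin{equation}\label{DI}
\cD:=\sum_iM_i\mu_i\int n_i|\nabla B_i|^2\,dx,\qquad \cI:=-\sum_iM_i\int\nabla n_i\cdot\nabla B_i\,dx .
\end{equation}
In fact, \eqref{P} is formally the gradient flow of $\E$ for the distance
\[
\bW^2(u,v):=\sum_i\frac{M_i}{\mu_i}W_2^2(u_i,v_i),
\]
where $W_2$ is the $2$-Wasserstein distance on $\T$.

For one species this formal structure is known, see, e.g., \cite{MR21}. To exploit it, we follow the strategy which Lauren\c cot and Matioc \cite{LM14} devised for the thin film Muskat system. They run the scheme of \cite{JKO98} in a weighted product of Wasserstein spaces, gain $H^2$-regularity of the minimizers by moving all components along the heat flow (the flow interchange argument of \cite{MMS09}), and pass to the limit in a weak formulation in which the chemical potential is not differentiated. In their case the dissipation of the entropy is an explicit quadratic form. Here it involves the unknown potentials $A_i$, and the main task is to extract a regularity estimate from it.

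We first give a meaning to the closure relation which allows for vacuum.

\begin{defn}\label{D:1}
Let $\e>0$ and $h\in\cP$ with $\sqrt h\in H^1(\T)$, and set $O:=\{h>0\}$. A real measurable function $A$, vanishing outside $O$ and such that $\sqrt h\,A\in L_2(\T)$, is the \emph{quantum chemical potential} of $h$ if there are real numbers $E_j$ and an orthonormal basis $(\phi_j)$ of $L_2(O)$, whose extensions by zero belong to $H^2(\T)$, such that
\[
-\e\Delta\phi_j+A\phi_j=E_j\phi_j\quad\text{a.e. in }\T,\qquad \vr_\e[h]=\sum_je^{-E_j}\langle\,\cdot\,,\phi_j\rangle\phi_j .
\]
\end{defn}

In particular $h=\sum_je^{-E_j}|\phi_j|^2$. There is at most one such $A$, because every eigenvector of $\vr_\e[h]$ with eigenvalue $e^{-E}$ then solves $-\e\Delta\phi+A\phi=E\phi$, and these eigenvectors have no common zero in $O$, up to a null set. If $h>0$ and $A$ is bounded, the definition says that $\vr_\e[h]=\exp(\e\Delta-A)$.

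Our main result reads as follows.

\begin{thm}\label{T:1}
Assume \eqref{hyp} and let $n^0\in\cP^N$ satisfy $\cH(n^0)<\infty$. For $\tau\in(0,1)$, the scheme
\begin{equation}\label{scheme}
n_\tau^0:=n^0,\qquad n_\tau^{k+1}:=\operatorname*{argmin}_{u\in\cP^N}\Big\{\frac1{2\tau}\bW^2(u,n_\tau^k)+\E(u)\Big\},\quad k\ge0,
\end{equation}
has a unique solution. Set $n_\tau(0):=n^0$ and $n_\tau(t):=n_\tau^k$ for $t\in((k-1)\tau,k\tau]$. There are a sequence $\tau_l\searrow0$ and $n:[0,\infty)\to\cP^N$ such that $n_{\tau_l}(t)\to n(t)$ in $L_1(\T)^N$ for all $t\ge0$. For $1\le i\le N$ and $T>0$,
\begin{itemize}
\item[$(i)$] $n_i\in C((0,\infty);L_1(\T))$, $n_i(t)\to n_i^0$ narrowly as $t\to0$, and $\sqrt{n_i}\in L_2(0,T;H^2(\T))$;
\item[$(ii)$] for a.e. $t>0$, $n_i(t)$ has a quantum chemical potential $A_i(t)$ for $\e=\e_i$, and $\sqrt{n_i}A_i\in L_2((0,T)\times\T)$.
\end{itemize}
With $\Phi:=\Phi[n]$, the function $n$ solves \eqref{P} in the sense that
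\begin{equation}\label{weak}
\int(n_i(t)-n_i^0)\xi\,dx+\mu_i\int_0^t\!\!\int\big[A_i\dv(n_i\nabla\xi)+n_i\nabla(V_i+q_i\Phi)\cdot\nabla\xi\big]\,dx\,ds=0
\end{equation}
for all $t>0$ and $\xi\in C^\infty(\T)$, where $A_i\nabla n_i=2(\sqrt{n_i}A_i)\nabla\sqrt{n_i}$. There are $c,C>0$, depending only on the data in \eqref{hyp}, and $C_0$, depending also on $\cH(n^0)$, such that, for all $t>0$,
\begin{gather}
\cH(n(t))+c\sum_i\int_0^t\big(\|\sqrt{n_i}\|_{H^2}^2+\|\sqrt{n_i}A_i\|_2^2\big)\,ds\le\cH(n^0)+Ct,\label{ent}\\
\E(n(t))\le C_0(1+t^{-1/2}).\label{smooth}
\end{gather}
Finally, the distributional fluxes have the form
\begin{equation}\label{flux}
\nabla(n_iA_i)-A_i\nabla n_i-n_i\nabla(V_i+q_i\Phi)=\sqrt{n_i}\,w_i,
\end{equation}
where the vector fields $w_i$ satisfy, for a.e. $s>0$ (and for $s=0$ if $\E(n^0)<\infty$) and all $t>s$,
\begin{equation}\label{ener}
\E(n(t))+\frac12\sum_iM_i\mu_i\int_s^t\|w_i\|_2^2\,ds'\le\E(n(s)).
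\end{equation}
\end{thm}

The next theorem extends the exponential decay of \cite{Pi19} to large data, to several species, and to dimensions two and three.

\begin{thm}\label{T:2}
Assume \eqref{hyp} with $d\le3$. Then $\E$ has a unique minimizer $n^\infty$, and there is $\kappa>0$, independent of $n^0$, such that the solutions of Theorem~\ref{T:1} satisfy
\[
\sum_iM_i\big\|\sqrt{n_i(t)}-\sqrt{n_i^\infty}\big\|_2^2\le\E(n(t))-\E(n^\infty)\le C_0e^{-\kappa t},\qquad t\ge1 .
\]
\end{thm}

The last one justifies the classical limit.

\begin{thm}\label{T:3}
Fix $n^0$ and all data in \eqref{hyp} except the $\e_i$, and let $n^\e$ be solutions given by Theorem~\ref{T:1} along a sequence with $\e:=\max_i\e_i\to0$. Then a subsequence converges in $L_2(0,T;L_1(\T))^N$, for all $T>0$, to a weak solution $n$ of
\begin{equation}\label{DD}
\p_tn_i=\mu_i\dv\big[\nabla n_i+n_i\nabla(V_i+q_i\Phi[n])\big],\qquad n_i(0)=n_i^0,
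\end{equation}
with $\sqrt{n_i}\in L_2(0,T;H^1(\T))$ and $\Phi[n]\in L_2(0,T;H^2(\T))$.
\end{thm}

In Section~\ref{S:2} we show that each step of \eqref{scheme} produces Gibbs states $\exp(\e_i\Delta-A_i)$ with Lipschitz potentials. Section~\ref{S:3} contains the two new ingredients. The first is an $H^2$-estimate for such states which involves no norm of the potential. It rests on the observation that the square root of a Gibbs state is again a heat kernel, hence a positive function of two variables. An inequality known from the fourth order model \cite{GST09,JM08} can therefore be applied in one variable, the other being frozen. The second is the stability of the closure relation under this estimate, even if vacuum forms in the limit. Theorem~\ref{T:1} is proved in Section~\ref{S:4}, and Theorems~\ref{T:2} and~\ref{T:3} in Section~\ref{S:5}.

\begin{rem}
\begin{enumerate}
\item If $d\le3$, the set $\{n_i(t)>0\}$ is open for a.e. $t$. Testing \eqref{flux} with $\zeta/n_i(t)$, where $\zeta$ is smooth and supported in this set, shows that $A_i(t)$ is locally in $H^1$ there and that the flux is $n_i\nabla(A_i-V_i-q_i\Phi)$.
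\item We claim neither uniqueness nor positivity of the solutions. The positivity of heat kernels ties the proof to Boltzmann statistics, as in \eqref{Pa}. Fermi--Dirac statistics are not covered.
\end{enumerate}
\end{rem}

Integrals are taken over $\T$ unless otherwise stated, and $\|\cdot\|_p$ is the norm of $L_p(\T)$ or $L_p(\T\times\T)$. We write $S_A:=-\e\Delta+A$ and drop the index $\e$ when only one species is involved. A potential $A$ is called \emph{admissible} if it is real, Lipschitz continuous, and $\Tr e^{-S_A}=1$; its \emph{density} is that of $e^{-S_A}$. The constants $c,C>0$ depend only on the data in \eqref{hyp}, while $C_0$ may also depend on $\cH(n^0)$, and $C_T$ on $\cH(n^0)$ and $T$. Finally, $(G_s)_{s\ge0}$ is the heat semigroup on $\T$.

\section{The minimization problem}\label{S:2}

We begin with elementary properties of the free energy. If $d\le3$, the Sobolev and H\"older inequalities give, for $h\in\cP$ and $u\in\cP^N$,
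\begin{equation}\label{sob}
\|h\|_3\le C\|\sqrt h\|_{H^1}^2,\quad \|h\|_2\le C\|\sqrt h\|_{H^1}^{3/2},\quad \|h\|_{6/5}\le C\|\sqrt h\|_{H^1}^{1/2},\quad \|\nabla\Phi[u]\|_2\le C\sum_i\|u_i\|_{6/5}.
\end{equation}
If $d\ge4$, then $\Phi[u]=0$. Together with Lemma~\ref{L:A1} and Rellich's theorem, this yields the following lemma.

\begin{lemma}\label{L:1}
For $u\in\cP^N$, set $R(u):=\sum_i\|\nabla\sqrt{u_i}\|_2^2$. Then
\[
cR(u)-C\le\E(u)\le C(1+R(u)),\qquad \|u_i\nabla\Phi[u]\|_1\le C(1+R(u)).
\]
The sublevel sets of $\E$ are compact in $L_1(\T)^N$, and on them the maps $u\mapsto\nabla\Phi[u]\in L_2$ and $u\mapsto u_i\nabla\Phi[u]\in L_1$ are continuous.
\end{lemma}

We next solve one step of the scheme and identify its Euler--Lagrange equations.

\begin{lemma}\label{L:2}
Let $m\in\cP^N$ with $\cH(m)<\infty$, and let $\tau>0$. The functional $\frac1{2\tau}\bW^2(\cdot,m)+\E$ has a unique minimizer $n\in\cP^N$, and each $n_i$ is the density of an admissible potential $A_i$ for $\e=\e_i$. With $B_i:=A_i-V_i-q_i\Phi[n]$ and the notation \eqref{DI}, we have
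\begin{gather}
\bW^2(n,m)=\tau^2\cD,\qquad \tau\cI\le\cH(m)-\cH(n),\label{one}\\
\Big|\int(n_i-m_i)\xi\,dx-\mu_i\tau\int n_i\nabla B_i\cdot\nabla\xi\,dx\Big|\le\frac12\|D^2\xi\|_\infty W_2^2(n_i,m_i),\qquad\xi\in C^2(\T).\label{EL}
\end{gather}
\end{lemma}

\begin{proof}
For $\sigma\in\cQ^N$ with densities $u_i:=n_{\sigma_i}$, let $\widetilde\E(\sigma)$ be defined as $\E(u)$, with $\cF_{\e_i}(\sigma_i)$ in place of $F_{\e_i}(u_i)$. It is equivalent to minimize $\frac1{2\tau}\bW^2(u,m)+\widetilde\E(\sigma)$ over $\cQ^N$. This functional is strictly convex. By Lemma~\ref{L:A1} and \eqref{sob}, it controls the kinetic energies and its sublevel sets are compact for the trace norm. It therefore has a unique minimizer $\vr$, whose densities $n$ form the unique minimizer of the original problem.

Let $\mathcal C\subset C(\T)$ be the compact convex set of $\sqrt d$-Lipschitz functions vanishing at $0$, and put $\varphi^c(y):=\min_x[\frac12\dist(x,y)^2-\varphi(x)]$. By Kantorovich duality \cite[Theorem~1.3]{Vi03},
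\begin{equation}\label{Kant}
\frac12W_2^2(h,h')=\max_{\varphi\in\mathcal C}\int(\varphi h+\varphi^ch')\,dx,\qquad h,h'\in\cP .
\end{equation}
The function
\[
\mathcal L(\sigma,\varphi):=\widetilde\E(\sigma)+\sum_i\frac{M_i}{\mu_i\tau}\int(\varphi_in_{\sigma_i}+\varphi_i^cm_i)\,dx
\]
is convex in $\sigma\in\cQ^N$, and concave and continuous in $\varphi$ on the compact convex set $\mathcal C^N$. Fan's minimax theorem \cite{Fa53} thus gives $\inf_\sigma\max_\varphi\mathcal L=\max_\varphi\inf_\sigma\mathcal L$. If $\varphi$ attains the latter maximum, then $(\vr,\varphi)$ is a saddle point: $\varphi_i$ is optimal in \eqref{Kant} for $(n_i,m_i)$, and $\vr$ minimizes $\mathcal L(\cdot,\varphi)$.

The potential $\Phi:=\Phi[n]$ is bounded, since either it vanishes or $d\le3$ and $\Delta\Phi\in L_3(\T)$. We replace $\vr_i$ by $\vr_i+s(\sigma-\vr_i)$ with $\sigma\in\cQ$, use the convexity of $\cF_{\e_i}$, and let $s\to0$. This shows that $\vr_i$ minimizes $\cF_{\e_i}(\sigma)+\int A_in_\sigma\,dx$ over $\cQ$, where
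\[
A_i:=V_i+q_i\Phi+\frac{\varphi_i}{\mu_i\tau}+c_i
\]
and the constant $c_i$ is chosen so that $\Tr e^{-S_{A_i}}=1$. By Lemma~\ref{L:A2}, $\vr_i=e^{-S_{A_i}}$ and $n_i\in W^2_p(\T)$ for all $p<\infty$. Hence $\Phi\in C^1(\T)$ and $A_i$ is admissible.

Let $(x,y)$ lie in the support of an optimal plan for $(n_i,m_i)$, and lift these points to $\R^d$ so that $|x-y|=\dist(x,y)$. The function $\varphi_i-\frac12|\cdot-y|^2$ is maximal at $x$, so that $y=x-\nabla\varphi_i(x)$ whenever $\varphi_i$ is differentiable at $x$. Consequently, $\mathrm{id}-\nabla\varphi_i$ pushes $n_i$ forward to $m_i$, and $W_2^2(n_i,m_i)=\int n_i|\nabla\varphi_i|^2\,dx$. As $\nabla\varphi_i=\mu_i\tau\nabla B_i$, the first part of \eqref{one} follows, and \eqref{EL} is a consequence of Taylor's formula.

We finally move $n_i$ along the heat flow. On the flat torus this flow satisfies the evolution variational inequality \cite{DS08}, which is the second inequality in
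\[
\int\varphi_i(G_sn_i-n_i)\,dx\le\frac12W_2^2(G_sn_i,m_i)-\frac12W_2^2(n_i,m_i)\le s\big[H(m_i)-H(G_sn_i)\big].
\]
The first one comes from \eqref{Kant}. Dividing by $s$ and letting $s\to0$ gives $-\int\nabla\varphi_i\cdot\nabla n_i\,dx\le H(m_i)-H(n_i)$. We multiply by $M_i/\mu_i$ and sum over $i$ to complete the proof of \eqref{one}.
\end{proof}

\section{Regularity and stability of Gibbs states}\label{S:3}

Given an admissible potential $A$ with density $n$, let $\Psi$ be the kernel of $e^{-S_A/2}$ and define
\[
I(A):=-\int\nabla n\cdot\nabla A\,dx,\qquad X(A):=\|\Delta_x\Psi\|_2^2+\|\sqrt n\|_{H^2}^2+\|\sqrt n\,A\|_2^2 .
\]
The key estimate of the paper is the following.

\begin{prop}\label{P:1}
There are $c,C>0$, depending only on $d$ and $\e$, such that $cX(A)\le I(A)+C$ for all admissible potentials $A$.
\end{prop}

\begin{proof}
Set $\vr:=e^{-S_A}$ and $r:=\sqrt n$, and let $\Xi$ be the kernel of $S_Ae^{-S_A/2}=-\vr^{1/2}\ln\vr$. Then, by Lemma~\ref{L:A1},
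\begin{equation}\label{Xi}
A(x)\Psi=\e\Delta_x\Psi+\Xi,\qquad \|\Xi\|_2^2=\Tr(\vr\ln^2\vr)\le C(1+K(\vr)).
\end{equation}
By Lemma~\ref{L:A2}, for each $y\in\T$ the function $\Psi(\cdot,y)$ is positive and belongs to $W^2_p(\T)$ for all $p<\infty$. We apply Lemma~\ref{L:A3} to it and integrate with respect to $y$. With $Y:=\|\Psi D_x^2\ln\Psi\|_2$ and $\Gamma:=|\nabla_x\Psi|^2/\Psi$, this gives
\begin{equation}\label{fibre}
\iint\Delta_x\Psi\,(\Delta_x\Psi+\Gamma)\,dx\,dy=Y^2,\qquad \|\Delta_x\Psi\|_2+\|\Gamma\|_2=\|D_x^2\Psi\|_2+\|\Gamma\|_2\le(3+\sqrt d)Y .
\end{equation}
Since $n=\int\Psi^2\,dy$, we have $\Delta n=2\int\Psi(\Delta_x\Psi+\Gamma)\,dy$. Therefore, by \eqref{Xi} and \eqref{fibre},
\begin{align*}
I(A)=\int A\Delta n\,dx&=2\iint(\e\Delta_x\Psi+\Xi)(\Delta_x\Psi+\Gamma)\,dx\,dy\\
&\ge2\e Y^2-2(3+\sqrt d)Y\|\Xi\|_2\ge\e Y^2-C(1+K(\vr)).
\end{align*}
As $\|\Psi\|_2=1$, we also have $K(\vr)=-\iint\Psi\Delta_x\Psi\,dx\,dy\le CY$. Hence
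\[
\frac\e2Y^2\le I(A)+C .
\]

It remains to check that $X(A)\le C(1+Y^2)$. The first term of $X(A)$ is controlled by \eqref{fibre}, and the last one by $\|rA\|_2=\|A\Psi\|_2$ and \eqref{Xi}. For the second one, we note that
\begin{gather*}
rD^2r+\nabla r\otimes\nabla r=\int\big(\Psi D_x^2\Psi+\nabla_x\Psi\otimes\nabla_x\Psi\big)\,dy,\\
|\nabla r(x)|^2\le\int|\nabla_x\Psi(x,y)|^2\,dy\le r(x)\|\Gamma(x,\cdot)\|_2 .
\end{gather*}
Thus $|D^2r(x)|\le\|D_x^2\Psi(x,\cdot)\|_2+2\|\Gamma(x,\cdot)\|_2$, and $\|D^2r\|_2\le CY$ by \eqref{fibre}.
\end{proof}

\begin{cor}\label{C:1}
Let $A_i$ be admissible for $\e=\e_i$ with density $n_i$, $1\le i\le N$. Set $\Phi:=\Phi[n]$ and $\cX:=\sum_iX(A_i)$, and define $\cD$ and $\cI$ by \eqref{DI}. Then
\begin{gather}
\sum_iM_iI(A_i)+\|\Delta\Phi\|_2^2=\cI-\sum_iM_i\int\nabla n_i\cdot\nabla V_i\,dx,\label{id}\\
c\cX\le\cI+C,\qquad \cX\le C(1+\cD),\qquad \E(n)\le C(1+\cX^{1/2}).\label{XID}
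\end{gather}
\end{cor}

\begin{proof}
The identity \eqref{id} follows from $A_i=B_i+V_i+q_i\Phi$ and $\sum_iM_iq_i\int\nabla n_i\cdot\nabla\Phi\,dx=\|\Delta\Phi\|_2^2$. Next, $\|\nabla\sqrt{n_i}\|_2^2\le\|\Delta\sqrt{n_i}\|_2\le C\cX^{1/2}$. This gives the last inequality in \eqref{XID} by Lemma~\ref{L:1}. It also shows that the last term of \eqref{id} is at most $C\cX^{1/4}$ and that $\cI\le C\cX^{1/4}\cD^{1/2}$. The first two inequalities then follow from Proposition~\ref{P:1} and Young's inequality.
\end{proof}

We now show that a bound on $X$ suffices to pass to the limit in the closure relation.

\begin{prop}\label{P:2}
Let $(A_k)$ be admissible potentials with $\sup_kX(A_k)<\infty$, whose densities $n_k$ converge to $n$ in $L_1(\T)$. Then $F(n_k)\to F(n)$, the density $n$ has a quantum chemical potential $A$, and
\[
\mathbf 1_{\{n>0\}}\sqrt{n_k}\,A_k\rhp\sqrt n\,A\quad\text{in }L_2(\T).
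\]
\end{prop}

\begin{proof}
The limits are determined by $n$, so that we may extract subsequences freely. Set $r_k:=\sqrt{n_k}$, $r:=\sqrt n$, $a_k:=r_kA_k$, $\vr_k:=e^{-S_{A_k}}$, and $O:=\{n>0\}$. We may assume that $r_k\to r$ in $H^1(\T)$ and a.e., and that $a_k\rhp a$ in $L_2(\T)$. The kernels $\Psi_k$ of $\vr_k^{1/2}$ are symmetric, hence bounded in $H^2(\T\times\T)$, and we may assume that they converge in $H^1(\T\times\T)$. Their limit is the kernel of $\vr^{1/2}$ for some $\vr\in\cQ$ with $n_\vr=n$. By Lemma~\ref{L:A1}, $\vr_k\to\vr$ in trace norm and $F(n_k)=\cF(\vr_k)\to\cF(\vr)$. In particular, $g(\vr_k)\to g(\vr)$ in operator norm for each $g\in C([0,1])$.

\smallskip\noindent\emph{Step 1: $\vr=\vr[n]$.}
Let $\sigma\in\cQ$ satisfy $n_\sigma=n$, and let $\Theta$ be the kernel of $\sigma^{1/2}$. The potentials $A_k$ are controlled only where $n_k$ is not small. We therefore cut $\sigma$ off with
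\[
\theta_k:=\min\Big\{1,\frac{r_k}{r+1/k}\Big\}\in H^1(\T).
\]
Then $\theta_k\to1$ a.e. in $O$. Since $\nabla r=0$ a.e. outside $O$, we have
\[
\|r\nabla\theta_k\|_2\le\|\nabla r_k-\theta_k\nabla r\|_2\longrightarrow0 .
\]
Moreover, $\Theta$ and $\nabla_x\Theta$ vanish a.e. for $x\notin O$, and $\|\Theta\nabla\theta_k\|_2=\|r\nabla\theta_k\|_2$. It follows that $\theta_k(x)\Theta\to\Theta$ and $\nabla_x(\theta_k\Theta)\to\nabla_x\Theta$ in $L_2(\T\times\T)$. Thus $Z_k:=\int\theta_k^2n\,dx\to1$, and the operators $\sigma_k:=\theta_k\sigma\theta_k/Z_k\in\cQ$ satisfy $\cF(\sigma_k)\to\cF(\sigma)$ by \eqref{kernel} and Lemma~\ref{L:A1}. By \eqref{Gibbs},
\[
\cF(\vr_k)\le\cF(\sigma_k)+\int A_k\Big(\frac{\theta_k^2n}{Z_k}-n_k\Big)\,dx .
\]
Since $0\le\theta_k^2n\le n_k$, the Cauchy--Schwarz inequality bounds the last integral by
\[
\|a_k\|_2\big[(1-Z_k)^{1/2}+Z_k^{-1}-1\big]\longrightarrow0 .
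\]
Hence $\cF(\vr)\le\cF(\sigma)$. This proves that $\vr=\vr[n]$ and $F(n_k)\to F(n)$.

\smallskip\noindent\emph{Step 2: the eigenvalue equation.}
Set $A:=a/r$ in $O$ and $A:=0$ elsewhere. Let $\phi$ be a unit eigenvector of $\vr$ with eigenvalue $e^{-E}>0$, and put $f_k:=\vr_k^{1/2}\phi$. Then $|f_k|\le r_k$, the sequence $(f_k)$ is bounded in $H^2(\T)$, and it converges to $e^{-E/2}\phi$ in $L_2(\T)$. In particular, $\phi$ belongs to $H^2(\T)$ and vanishes outside $O$. Furthermore,
\[
-\e\Delta f_k+a_k\frac{f_k}{r_k}=-\vr_k^{1/2}(\ln\vr_k)\phi\longrightarrow Ee^{-E/2}\phi\quad\text{in }L_2(\T).
\]
In $O$, the quotient $f_k/r_k$ is bounded by one and converges in measure to $e^{-E/2}\phi/r$. Taking weak limits gives $-\e\Delta\phi+A\phi=E\phi$ a.e. in $O$. Outside $O$, all terms of this equation vanish a.e.

\smallskip\noindent\emph{Step 3: completeness.}
Let $f\in L_2(\T)$ satisfy $\vr f=0$, and let $u\in C^\infty(\T)$. The functions
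\[
(1+S_{A_k})(ur_k)=ur_k-\e\Delta(ur_k)+ua_k
\]
are bounded in $L_2(\T)$. Also, $(1+S_{A_k})^{-1}=g(\vr_k)$, where $g(\lambda):=1/(1-\ln\lambda)$ is continuous on $[0,1]$ with $g(0)=0$. Since $g(\vr_k)f\to g(\vr)f=0$, we obtain
\[
\langle f,ur\rangle=\lim_{k\to\infty}\big\langle g(\vr_k)f,(1+S_{A_k})(ur_k)\big\rangle=0 .
\]
As $u$ is arbitrary, $f=0$ a.e. in $O$. The eigenvectors of $\vr$ with positive eigenvalues thus span $L_2(O)$, and $A$ satisfies Definition~\ref{D:1}.
\end{proof}

\section{Convergence of the time discretization}\label{S:4}

By Lemma~\ref{L:2}, the scheme \eqref{scheme} has a unique solution. We denote by $A_{i,\tau}$, $B_{i,\tau}$, $\Phi_\tau$, $\cX_\tau$, $\cD_\tau$, and $\cI_\tau$ the piecewise constant functions of $t>0$ associated with $n_\tau(t)$. We also set $r_{i,\tau}:=\sqrt{n_{i,\tau}}$, $a_{i,\tau}:=r_{i,\tau}A_{i,\tau}$, and $t_\tau:=\lceil t/\tau\rceil\tau$.

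\begin{lemma}\label{L:3}
For $\tau\in(0,1)$ and $0\le s<t$, we have
\begin{align}
(i)&\qquad \cH(n_\tau(t))+c\int_0^{t_\tau}\cX_\tau\,ds'\le\cH(n^0)+Ct_\tau,\label{a1}\\
(ii)&\qquad \E(n_\tau(t))+\frac12\int_{s_\tau}^{t_\tau}\cD_\tau\,ds'\le\E(n_\tau(s)),\label{a2}\\
(iii)&\qquad \E(n_\tau(t))\le C_0(1+t_\tau^{-1/2}),\label{a3}\\
(iv)&\qquad \sum_{k\ge0}\bW^2(n_\tau^{k+1},n_\tau^k)\le C_0\sqrt\tau .\label{a4}
\end{align}
\end{lemma}

\begin{proof}
Summing the second part of \eqref{one} over the time steps and using \eqref{XID} gives \eqref{a1}. Comparing $n_\tau^{k+1}$ with $n_\tau^k$ in \eqref{scheme} and using the first part of \eqref{one} gives \eqref{a2}. Since the energy does not increase, \eqref{XID} and \eqref{a1} imply that
\[
\E(n_\tau(t))\le\frac1{t_\tau}\int_0^{t_\tau}\E(n_\tau)\,ds'\le C+C\Big(\frac1{t_\tau}\int_0^{t_\tau}\cX_\tau\,ds'\Big)^{1/2}\le C_0(1+t_\tau^{-1/2}).
\]
The terms with $k\ge1$ in \eqref{a4} add up to at most $2\tau(\E(n_\tau^1)-\inf\E)\le C_0\sqrt\tau$. For $k=0$, we compare $n_\tau^1$ with $G_sn^0$, where $s=\sqrt\tau$. We have $W_2^2(G_sh,h)\le2ds$ and $\|\nabla\sqrt{G_sh}\|_2^2\le d/(8s)$ for all $h\in\cP$. Lemma~\ref{L:1} thus gives $\bW^2(n_\tau^1,n^0)\le C(s+\tau+\tau/s)\le C\sqrt\tau$.
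\end{proof}

We next sum \eqref{EL} over the time steps. With $j_{i,\tau}:=n_{i,\tau}\nabla B_{i,\tau}$, we obtain from \eqref{a4} that
\begin{equation}\label{dweak}
\Big|\int(n_{i,\tau}(t)-n_i^0)\xi\,dx-\mu_i\int_0^{t_\tau}\!\!\int j_{i,\tau}\cdot\nabla\xi\,dx\,ds\Big|\le C_0\sqrt\tau\,\|D^2\xi\|_\infty .
\end{equation}
For $\zeta\in C^1(\T;\R^d)$, an integration by parts gives
\begin{equation}\label{dflux}
\int j_{i,\tau}\cdot\zeta\,dx=-\int a_{i,\tau}\big(r_{i,\tau}\dv\zeta+2\nabla r_{i,\tau}\cdot\zeta\big)\,dx-\int n_{i,\tau}\nabla(V_i+q_i\Phi_\tau)\cdot\zeta\,dx .
\end{equation}
By Lemma~\ref{L:1} and $R(n_\tau)\le C\cX_\tau^{1/2}$, it follows that
\begin{equation}\label{fb}
\|n_{i,\tau}\nabla(V_i+q_i\Phi_\tau)\|_1\le C(1+\cX_\tau^{1/2}),\qquad \Big|\int j_{i,\tau}\cdot\zeta\,dx\Big|\le C(1+\cX_\tau^{3/4})\|\zeta\|_{C^1}.
\end{equation}
Let $\|\cdot\|_*$ be the norm of the dual space of $C^2(\T)$. From \eqref{a1}, \eqref{dweak}, \eqref{fb}, and H\"older's inequality we deduce that
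\begin{equation}\label{equi}
\|n_{i,\tau}(t)-n_{i,\tau}(s)\|_*\le C_T(|t-s|+\tau)^{1/4},\qquad s,t\in[0,T].
\end{equation}

\begin{lemma}\label{L:4}
There are $\tau_l\searrow0$ and $n:[0,\infty)\to\cP^N$ such that $n_{\tau_l}(t)\to n(t)$ in $L_1(\T)^N$ for all $t\ge0$, and the assertions $(i)$ and $(ii)$ of Theorem~\ref{T:1} hold. Moreover, $\E(n_{\tau_l}(t))\to\E(n(t))$ for a.e. $t>0$ and, for all $T>0$,
\begin{align}
r_{i,\tau_l}&\to\sqrt{n_i}&&\text{in }L_2(0,T;H^1(\T)),\text{ and weakly in }L_2(0,T;H^2(\T)),\label{c1}\\
\mathbf 1_{\{n_i>0\}}a_{i,\tau_l}&\rhp\sqrt{n_i}A_i&&\text{in }L_2((0,T)\times\T).\label{c2}
\end{align}
\end{lemma}

\begin{proof}
The probability measures on $\T$ form a compact metric space for $\|\cdot\|_*$, which induces the narrow topology. By \eqref{equi} and the Arzel\`a--Ascoli theorem in the form of \cite[Proposition~3.3.1]{AGS08}, a sequence $(n_{\tau_l})$ converges at every time to a narrowly continuous curve $n$. Owing to \eqref{a3} and Lemma~\ref{L:1}, the convergence and the continuity hold in $L_1(\T)^N$ for $t>0$. In particular $r_{i,\tau_l}\to\sqrt{n_i}$ in $L_2((0,T)\times\T)$, and \eqref{c1} follows from \eqref{a1} by interpolation.

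The scheme provides no compactness in time for the chemical potentials, and we use Proposition~\ref{P:2} instead. Consider the functions
\[
f_l(t):=\Big(\E(n_{\tau_l}(t)),\big(\mathbf 1_{\{n_i(t)>0\}}a_{i,\tau_l}(t)\big)_{1\le i\le N}\Big)\in\R\times H^{-1}(\T)^N .
\]
Fix $t>0$ and assume that $\cX_{\tau_l}(t)$ is bounded along some subsequence. By Proposition~\ref{P:2} and Lemma~\ref{L:1}, each $n_i(t)$ then has a quantum chemical potential $A_i(t)$, and along this subsequence $f_l(t)$ converges to
\[
f(t):=\big(\E(n(t)),(\sqrt{n_i(t)}A_i(t))_{1\le i\le N}\big).
\]
This limit does not depend on the subsequence. Hence, for all $t>0$ and $L>0$,
\[
\min\{1,\|f_l(t)-f_m(t)\|\}\,\mathbf 1_{\{\cX_{\tau_l}(t)\le L,\ \cX_{\tau_m}(t)\le L\}}\longrightarrow0\qquad\text{as }l,m\to\infty .
\]
By \eqref{a1}, the set $\{t<T:\cX_{\tau_l}(t)>L\}$ has measure at most $C_T/L$. Dominated convergence then shows that $(f_l)$ is a Cauchy sequence in measure on $(0,T)$, for every $T$. After a further extraction, it converges a.e. By Fatou's lemma, $\liminf_l\cX_{\tau_l}(t)<\infty$ for a.e. $t$, so that the limit is $f(t)$. Since $(a_{i,\tau_l})$ is bounded in $L_2((0,T)\times\T)$ by \eqref{a1}, this implies \eqref{c2} and $(ii)$.
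\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $\zeta\in L_\infty(0,T;C^1(\T;\R^d))$. We integrate \eqref{dflux} over $(0,T)$ and let $\tau=\tau_l\to0$. By \eqref{c1}, the factor $r_{i,\tau}\dv\zeta+2\nabla r_{i,\tau}\cdot\zeta$ converges strongly in $L_2((0,T)\times\T)$, and its limit vanishes a.e. in $\{n_i=0\}$. The first term on the right-hand side therefore converges by \eqref{c2}. The second one converges for every $t>0$ by \eqref{a3} and Lemma~\ref{L:1}, and it is bounded in $L_2(0,T)$ by \eqref{fb}. Consequently,
\begin{equation}\label{limflux}
\int_0^T\!\!\int j_{i,\tau_l}\cdot\zeta\,dx\,dt\longrightarrow-\int_0^T\!\!\int\big[A_i\dv(n_i\zeta)+n_i\nabla(V_i+q_i\Phi)\cdot\zeta\big]\,dx\,dt .
\end{equation}
The integral over $(t,t_\tau)$ in \eqref{dweak} is $O(\tau^{1/4})$ by \eqref{fb}. Hence \eqref{weak} follows from \eqref{dweak} and \eqref{limflux}. The estimates \eqref{ent} and \eqref{smooth} follow from \eqref{a1} and \eqref{a3} by lower semicontinuity.

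Finally, set $w_{i,\tau}:=r_{i,\tau}\nabla B_{i,\tau}$, so that $j_{i,\tau}=r_{i,\tau}w_{i,\tau}$ and $\cD_\tau=\sum_iM_i\mu_i\|w_{i,\tau}\|_2^2$. By \eqref{a2} and \eqref{a3}, we may assume that $w_{i,\tau_l}\rhp w_i$ in $L_2((s,\infty)\times\T)$ for all $s>0$. Then \eqref{c1} and \eqref{limflux} give \eqref{flux}. Let $s>0$ be such that $\E(n_{\tau_l}(s))\to\E(n(s))$, which holds for a.e. $s$ by Lemma~\ref{L:4}, or let $s=0$ if $\E(n^0)<\infty$. Passing to the lower limit in \eqref{a2} yields \eqref{ener}.
\end{proof}

\section{Large time behaviour and classical limit}\label{S:5}

Both remaining theorems rely on a representation of $\nabla n$ by the Duhamel two-point function of quantum statistical mechanics, see \cite{DLS78}.

\begin{lemma}\label{L:5}
Let $A$ be admissible with density $n$. For $U\in W^1_\infty(\T)$ and $\zeta\in W^1_\infty(\T;\R^d)$, we have
\begin{gather}
\Big|\int\zeta\cdot\nabla n\,dx\Big|\le\|\nabla U\|_\infty\int n|\zeta|\,dx+\|\sqrt n\,\zeta\|_2\|\sqrt n\,\nabla(A-U)\|_2,\label{d1}\\
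4\|\nabla\sqrt n\|_2^2\le I(A),\label{d2}\\
\Big|\int\zeta\cdot(\nabla n+n\nabla A)\,dx\Big|\le\Big(\frac{\e I(A)}2\Big)^{1/2}\|\sqrt n\,D\zeta\|_2 .\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\phi_j)$ be a real orthonormal basis of eigenfunctions of $S_A$, with eigenvalues $E_j$, and set
\[
\lambda_j:=e^{-E_j},\quad \Lambda_{jl}:=\int_0^1\lambda_j^s\lambda_l^{1-s}\,ds,\quad f_{jl}:=\int f\phi_j\phi_l\,dx,\quad P_{jl}:=\int\phi_l\nabla\phi_j\,dx=-P_{lj}.
\]
Then $\lambda_j-\lambda_l=\Lambda_{jl}(E_l-E_j)$. Multiplying the equations for $\phi_j$ and $\phi_l$ by $\nabla\phi_l$ and $\nabla\phi_j$, respectively, and adding, we find $(\nabla A)_{jl}=(E_j-E_l)P_{jl}$. For bounded $\zeta$, Parseval's identity thus gives
\begin{equation}\label{duh}
\int\zeta\cdot\nabla n\,dx=2\sum_{j,l}\lambda_j\,\zeta_{jl}\cdot P_{jl}=\sum_{j,l}(\lambda_j-\lambda_l)\,\zeta_{jl}\cdot P_{jl}=-b(\zeta,\nabla A),
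\end{equation}
the series being absolutely convergent. Here, $p_s$ denoting the kernel of $e^{-sS_A}$,
\[
b(f,g):=\sum_{j,l}\Lambda_{jl}\,f_{jl}\cdot g_{jl}=\iint f(x)\cdot g(y)\,\pi(x,y)\,dx\,dy,\qquad \pi:=\int_0^1p_sp_{1-s}\,ds .
\]
The function $\pi$ is nonnegative and both its marginals equal $n$. Hence
\[
|b(f,g)|\le\|g\|_\infty\int n|f|\,dx\qquad\text{and}\qquad|b(f,g)|\le\|\sqrt nf\|_2\|\sqrt ng\|_2,
\]
which gives \eqref{d1}. Next, the form $b$ is nonnegative, and $I(A)=b(\nabla A,\nabla A)$ by \eqref{duh}. Therefore $|\int\zeta\cdot\nabla n\,dx|^2\le I(A)\|\sqrt n\,\zeta\|_2^2$, and the choice $\zeta=\nabla\ln n$ gives \eqref{d2}.

Finally, by \eqref{duh} and Parseval's identity,
\[
\int\zeta\cdot(\nabla n+n\nabla A)\,dx=\sum_{j,l}\Big(\frac{\lambda_j+\lambda_l}2-\Lambda_{jl}\Big)\zeta_{jl}\cdot(\nabla A)_{jl}.
\]
Since $\Lambda_{jl}$ lies between $\lambda_j$ and $\lambda_l$, the bracket is at most $\frac12\Lambda_{jl}|E_j-E_l|$ in absolute value. Moreover,
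\[
\sum_{j,l}\Lambda_{jl}(E_j-E_l)^2|\zeta_{jl}|^2=2\sum_j\lambda_j\big\langle\zeta\phi_j,(S_A-E_j)\zeta\phi_j\big\rangle=2\e\int n|D\zeta|^2\,dx,
\]
where the middle term is understood in the sense of quadratic forms. The Cauchy--Schwarz inequality now gives \eqref{d3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The proof of Lemma~\ref{L:2}, without the transport term, shows that $\E$ has a unique minimizer $n^\infty$, and that $n_i^\infty$ is the density of an admissible potential $A_i^\infty=V_i+q_i\Phi[n^\infty]+c_i$. By \eqref{Gibbs}, every $u\in\cP^N$ with finite energy satisfies
\begin{equation}\label{low}
\begin{aligned}
\E(u)-\E(n^\infty)&=\sum_iM_i\Big(F_{\e_i}(u_i)+\int A_i^\infty u_i\,dx\Big)+\frac12\|\nabla(\Phi[u]-\Phi[n^\infty])\|_2^2\\
&\ge\sum_iM_i\big\|\sqrt{u_i}-\sqrt{n_i^\infty}\big\|_2^2 .
\end{aligned}
\end{equation}
We claim that there is $\kappa>0$ such that, in the setting of Corollary~\ref{C:1},
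\begin{equation}\label{LSI}
2\kappa\big(\E(n)-\E(n^\infty)\big)\le\cD .
\end{equation}

Assume first that $\cD\le1$. By \eqref{XID}, the functions $\sqrt{n_i}$ are then bounded in $H^2(\T)$, which embeds compactly in $C(\T)$ as $d\le3$. In particular, $\|n_i\|_\infty+\|\nabla\Phi\|_\infty\le C$. We show that, for some $\delta\in(0,1)$, the inequality $\cD\le\delta$ implies $n_i\ge\delta$ for all $i$. Otherwise there are an index $i$ and a sequence with $\cD\to0$ along which $\sqrt{n_i}$ converges, uniformly and in $H^1(\T)$, to $\sqrt h$, where $h\in\cP$ vanishes at some point. Passing to the limit in \eqref{d1} with $U=V_i+q_i\Phi$ gives $|\nabla h|\le Ch$ a.e. Thus $\ln(h+\eta)$ is Lipschitz continuous uniformly in $\eta>0$. Since $\max h\ge1$, the function $h$ cannot vanish, a contradiction.

Let now $\cD\le\delta$. By \eqref{Gibbs} for the potentials $A_i$ and the convexity of the electrostatic energy,
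\[
\E(n)-\E(n^\infty)\le\sum_iM_i\int B_i(n_i^\infty-n_i)\,dx\le C\sum_i\|\nabla B_i\|_2\|n_i-n_i^\infty\|_2,
\]
where we have used Poincar\'e's inequality. As $\delta\le n_i\le C$, it follows from \eqref{low} that the right-hand side is at most $C\cD^{1/2}(\E(n)-\E(n^\infty))^{1/2}$. This proves \eqref{LSI} for $\cD\le\delta$. For $\cD>\delta$, it follows from the bound $\E(n)\le C(1+\cD)$ contained in \eqref{XID}.

Combining \eqref{LSI} with \eqref{a2}, we obtain, for $k\ge1$,
\[
(1+\kappa\tau)\big(\E(n_\tau^{k+1})-\E(n^\infty)\big)\le\E(n_\tau^k)-\E(n^\infty).
\]
We iterate this inequality from time $1$, where \eqref{a3} applies, and let $\tau=\tau_l\to0$. The lower semicontinuity of $\E$ and \eqref{low} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
In this proof the constants do not depend on the $\e_i$. By \eqref{d2}, $|\int\nabla n_i\cdot\nabla V_i\,dx|\le\|\nabla V_i\|_\infty I(A_i)^{1/2}$. It then follows from \eqref{id} and \eqref{one} that
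\[
\int_0^T\Big(\frac12\sum_iM_iI(A_{i,\tau})+\|\Delta\Phi_\tau\|_2^2\Big)dt\le\int_0^{T_\tau}(\cI_\tau+C)\,dt\le C_T .
\]
We combine this bound with \eqref{d2} and \eqref{d3}, let $\tau=\tau_l\to0$, and use \eqref{weak} and \eqref{limflux}. With $\Phi^\e:=\Phi[n^\e]$, we obtain, for $t\le T$ and $\xi\in C^2(\T)$,
\begin{gather}
\int_0^T\Big(\sum_i\big\|\nabla\sqrt{n_i^\e}\big\|_2^2+\|\Delta\Phi^\e\|_2^2\Big)dt\le C_T,\label{s1}\\
\Big|\int(n_i^\e(t)-n_i^0)\xi\,dx+\mu_i\int_0^t\!\!\int\big[\nabla n_i^\e+n_i^\e\nabla(V_i+q_i\Phi^\e)\big]\cdot\nabla\xi\,dx\,ds\Big|\le C_T\sqrt\e\,\|D^2\xi\|_\infty .\label{s2}
\end{gather}
By \eqref{s1}, $(n_i^\e)$ is bounded in $L_2(0,T;W^1_1(\T))$. If $d\le3$, then \eqref{sob} gives
\[
\|n_i^\e\nabla\Phi^\e\|_1\le\|n_i^\e\|_{6/5}\|\nabla\Phi^\e\|_6\le C\big\|\sqrt{n_i^\e}\big\|_{H^1}^{1/2}\|\Delta\Phi^\e\|_2,
\]
which is bounded in $L_{4/3}(0,T)$. Hence \eqref{s2} implies $\|n_i^\e(t)-n_i^\e(s)\|_*\le C_T(|t-s|^{1/4}+\sqrt\e)$. As in Lemma~\ref{L:4}, a subsequence converges narrowly at every time to some $n$. Ehrling's inequality $\|f\|_1\le\eta\|f\|_{W^1_1}+C_\eta\|f\|_*$ improves this to convergence in $L_2(0,T;L_1(\T))$.

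If $d\le3$, the sequence $(n_i^\e)$ is also bounded in $L_1(0,T;L_3(\T))$ and in $L_\infty(0,T;L_1(\T))$. The inequality $\|f\|_{6/5}\le\|f\|_1^{3/4}\|f\|_3^{1/4}$ then shows that it converges in $L_2(0,T;L_{6/5}(\T))$, while $\nabla\Phi^\e\rhp\nabla\Phi[n]$ in $L_2(0,T;L_6(\T))$. If $d\ge4$, then $\Phi^\e=0$. In both cases we may let $\e\to0$ in \eqref{s1} and \eqref{s2}, which gives the stated regularity and the weak form of \eqref{DD}.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma collects properties of density operators which are essentially known, see \cite{MP10,MP11}.

\begin{lemma}\label{L:A1}
For $\vr\in\cQ$ we have
\[
\|\nabla\sqrt{n_\vr}\|_2^2\le K(\vr),\qquad |\Tr(\vr\ln\vr)|^2\le\Tr(\vr\ln^2\vr)\le C(1+K(\vr)).
\]
The sets $\{K\le L\}$ are compact for the trace norm, and on them $\vr\mapsto n_\vr\in L_1(\T)$ and $\vr\mapsto\Tr(\vr\ln\vr)$ are continuous. The functional $F_\e$ is lower semicontinuous for the $L_1$-topology and satisfies
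\[
\frac\e2\|\nabla\sqrt h\|_2^2-C\le F_\e(h)\le\e\|\nabla\sqrt h\|_2^2,\qquad h\in\cP .
\]
When finite, $F_\e(h)$ is attained at a unique operator.
\end{lemma}

\begin{proof}
Let $\Psi$ be the kernel of $\vr^{1/2}$. The first inequality follows from $\sqrt{n_\vr(x)}=\|\Psi(x,\cdot)\|_2$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\vr$. The min-max principle and Weyl's law for $-\Delta$ give $\sum_jj^{2/d}\lambda_j\le C(1+K(\vr))$. Distinguishing whether or not $\lambda_j\ge\exp(-j^{1/d})$, we see that
\[
\lambda_j\ln^2\lambda_j\le j^{2/d}\lambda_j+C\exp(-j^{1/d}/2).
\]
This proves the bound on $\Tr(\vr\ln^2\vr)$. By the Cauchy--Schwarz inequality, it also gives
\[
\sum_{j>J}\lambda_j|\ln\lambda_j|\le CJ^{-1/d}(1+K(\vr)).
\]
Since each eigenvalue depends continuously on $\vr$, the entropy is continuous on $\{K\le L\}$. The density is continuous because $\int fn_\vr\,dx=\Tr(f\vr)$ for $f\in L_\infty(\T)$.

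The kernel $\Psi$ is Hermitian, so that a bound on $K$ bounds it in $H^1(\T\times\T)$. The compactness of $\{K\le L\}$ thus follows from Rellich's theorem and \eqref{kernel}. As $\cF_\e\ge\frac\e2K-C$, the direct method gives the existence of a minimizer, the lower bound, and the lower semicontinuity of $F_\e$. The projection onto $\sqrt h$ gives the upper bound. Uniqueness follows from the strict convexity of $\vr\mapsto\Tr(\vr\ln\vr)$.
\end{proof}

We next recall standard facts on Schr\"odinger semigroups \cite{Si82}, and Gibbs' variational principle with a remainder.

\begin{lemma}\label{L:A2}
Let $A\in L_\infty(\T)$ be real. For $s>0$, the kernel of $e^{-sS_A}$ is symmetric and positive, and it belongs to $C(\T_y;W^2_p(\T_x))$ for all $p<\infty$. If $\gamma:=e^{-S_A}$ has trace one, then
\begin{equation}\label{Gibbs}
\cF(\sigma)+\int An_\sigma\,dx\ge\Tr\big[(\sigma^{1/2}-\gamma^{1/2})^2\big]\ge\big\|\sqrt{n_\sigma}-\sqrt{n_\gamma}\big\|_2^2,\qquad\sigma\in\cQ,
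\end{equation}
and the left-hand side vanishes for $\sigma=\gamma$. In particular, $\gamma=\vr[n_\gamma]$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, the kernel is bounded below by $e^{-s\|A\|_\infty}$ times the heat kernel of $\T$. The eigenvalues of $S_A$ satisfy $E_l\ge cl^{2/d}-C$, and by elliptic regularity the $W^2_p$-norms of the eigenfunctions $\phi_l$ grow at most polynomially. The series $\sum_le^{-sE_l}\phi_l(x)\phi_l(y)$ therefore converges in the stated space.

Let $(\psi_j)$ be an orthonormal basis of eigenvectors of $\sigma$, with eigenvalues $\sigma_j$, and set $\gamma_l:=e^{-E_l}$. The left-hand side of \eqref{Gibbs} equals
\[
\sum_{j,l}|\langle\psi_j,\phi_l\rangle|^2\Big(\sigma_j\ln\frac{\sigma_j}{\gamma_l}-\sigma_j+\gamma_l\Big).
\]
The bracket is at least $(\sqrt{\sigma_j}-\sqrt{\gamma_l})^2$, which gives the first inequality. The second one is the triangle inequality in $L_2(\T_y)$ for the kernels of $\sigma^{1/2}$ and $\gamma^{1/2}$.
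\end{proof}

The last lemma is taken, up to the values of the constants, from \cite{GST09,JM08}. We include its short proof.

\begin{lemma}\label{L:A3}
Let $w\in W^2_p(\T)$, $p>\max\{d,2\}$, be positive, and set $Y:=\|wD^2\ln w\|_2$. Then
\[
\int\Delta w\Big(\Delta w+\frac{|\nabla w|^2}w\Big)dx=Y^2,\qquad \Big\|\frac{|\nabla w|^2}w\Big\|_2\le\Big(1+\frac{\sqrt d}2\Big)Y,\qquad \|D^2w\|_2\le\Big(2+\frac{\sqrt d}2\Big)Y .
\]
\end{lemma}

\begin{proof}
With $z:=\nabla\ln w$ we have $wDz=D^2w-w\,z\otimes z$. Expanding the square and using $\|D^2w\|_2=\|\Delta w\|_2$ and $\int\dv(|\nabla w|^2\nabla w/w)\,dx=0$ gives the identity. The last relation can also be written as
\[
2\int w^2|z|^4\,dx=-\int w^2\big(2(Dz)z\cdot z+|z|^2\dv z\big)\,dx\le(2+\sqrt d)\big\|w|z|^2\big\|_2\,Y .
\]
This is the first inequality, and the second one follows from it by the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

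\bibitem{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BJM13} M.~Bukal, A.~J\"ungel, and D.~Matthes, A multidimensional nonlinear sixth-order quantum diffusion equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 337--365.

\bibitem{DS08} S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008), 1104--1122.

\bibitem{DMR05} P.~Degond, F.~M\'ehats, and C.~Ringhofer, Quantum energy-transport and drift-diffusion models, \emph{J. Stat. Phys.} 118 (2005), 625--667.

\bibitem{DR03} P.~Degond and C.~Ringhofer, Quantum moment hydrodynamics and the entropy principle, \emph{J. Stat. Phys.} 112 (2003), 587--628.

\bibitem{DP22} R.~Duboscq and O.~Pinaud, On local quantum Gibbs states, \emph{J. Math. Phys.} 63 (2022).

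\bibitem{DLS78} F.~J.~Dyson, E.~H.~Lieb, and B.~Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, \emph{J. Stat. Phys.} 18 (1978), 335--383.

\bibitem{Fa53} K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{GM05} S.~Gallego and F.~M\'ehats, Entropic discretization of a quantum drift-diffusion model, \emph{SIAM J. Numer. Anal.} 43 (2005), 1828--1849.

\bibitem{GST09} U.~Gianazza, G.~Savar\'e, and G.~Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

\bibitem{JKO98} R.~Jordan, D.~Kinderlehrer, and F.~Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem{JM08} A.~J\"ungel and D.~Matthes, The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.} 39 (2008), 1996--2015.

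\bibitem{LM14} Ph.~Lauren\c cot and B.-V.~Matioc, A thin film approximation of the Muskat problem with gravity and capillary forces, \emph{J. Math. Soc. Japan} 66 (2014), 1043--1071.

\bibitem{MMS09} D.~Matthes, R.~J.~McCann, and G.~Savar\'e, A family of nonlinear fourth order equations of gradient flow type, \emph{Comm. Partial Differential Equations} 34 (2009), 1352--1397.

\bibitem{MR21} D.~Matthes and E.-M.~Rott, Gradient flow structure of a multidimensional nonlinear sixth-order quantum-diffusion equation, \emph{Pure Appl. Anal.} 3 (2021), 727--764.

\bibitem{MRxx} D.~Matthes and E.-M.~Rott, The spatially discrete to continuous limit in the nonlocal quantum diffusion equation, preprint.

\bibitem{MP10} F.~M\'ehats and O.~Pinaud, An inverse problem in quantum statistical physics, \emph{J. Stat. Phys.} 140 (2010), 565--602.

\bibitem{MP11} F.~M\'ehats and O.~Pinaud, A problem of moment realizability in quantum statistical physics, \emph{Kinet. Relat. Models} 4 (2011), 1143--1158.

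\bibitem{Pi19} O.~Pinaud, The quantum drift-diffusion model: existence and exponential convergence to the equilibrium, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 811--836.

\bibitem{Si82} B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc. (N.S.)} 7 (1982), 447--526.

\bibitem{Vi03} C.~Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, Providence, RI, 2003.

\end{thebibliography}

\end{document}
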